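\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{say}[prop]{}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{N}

\title[Rational families of genus-one curves]
{Genus-One Curves, Rational Families, and Decomposition of the Diagonal}
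\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the genus one curves of period $n$ lie in a single family with
free parameters, two of which are the Weierstrass coefficients of the Jacobian,
if and only if $n$ is squarefree. In these degrees the Hilbert scheme of
elliptic normal curves and the Severi and Hurwitz varieties of genus one have
an integral decomposition of the diagonal. Over a number field we obtain
rational families for every odd $n$, under a condition on the Galois action.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth curve of genus one with Jacobian $E$, and let $L$ be a line
bundle of degree $n$ on $C$. For $n=2,3,4,5$ the pair $(C,L)$ is given by a
binary quartic, a ternary cubic, two quadrics, or an alternating $5\times5$
matrix of linear forms \cite{Fi}. The coefficients of these models satisfy no
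equations. Hence one family over an open subset of affine space contains all
such curves over all fields, a fact on which the counts of Selmer elements by
Bhargava--Shankar rest \cite{BS}.

For general $n$, Cremona--Fisher--O'Neil--Simon--Stoll describe $C$ by an
element of an \'etale algebra that is subject to a cocycle equation
\cite{CFOSS}. Two questions remain. Can one find free parameters when $n>5$?
And how close to rational is the Hilbert scheme $H_n$ of elliptic normal curves
in $\PP^{n-1}$? It is unirational, and its twisted forms over number fields are
studied by Antieau--Auel--Scavia \cite{AAS}. In genus zero, the spaces of maps
to projective space are rational in every degree \cite{KP}.

We answer the first question for every $n$, for families in which the Jacobian
can be prescribed: free parameters exist exactly when $n$ is squarefree. The
same condition decides whether torsors under an elliptic curve lift from the
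residue field of a local ring. Toward the second question, we show that a
smooth projective model of $H_n$ has an integral decomposition of the diagonal
when $n$ is squarefree or four times an odd squarefree number. This falls short
of stable rationality, which we do not decide.

The positive results are proved one prime at a time. After a field extension of
degree prime to $p$, the module $E[p]$ is an extension of $\ZZ/p$ by $\ZZ/p$,
described by one scalar $q$. A class in $H^1(F,E[p])$ then gives a solution of
the norm equation attached to $q$, and the existence of $L$ is governed by a
second norm equation. Deforming the solutions of both equations joins $(C,L)$
to $(E,\cO(p\,o))$ by a rational curve.

For the negative results, we show that a rational family would force a certain
homomorphism from $E[n]$ to a torus to factor through a quasi-trivial torus.
When $p^2$ divides $n$, an explicit cohomology class rules this out. The class
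survives in $E[N]$ for every multiple $N$ of $n$, so it does not help to admit
curves of larger period into the family.

Several of our tools are borrowed. The link between rational families and
lifting is due to Saltman \cite{Sa}. Flasque resolutions are due to
Colliot-Th\'el\`ene and Sansuc \cite{CS1,CS2}. The lifting of $E[p]$-torsors,
which we prove directly, can also be deduced from their theory, because the
Sylow $p$-subgroups of $\GL_2(\FF_p)$ are cyclic. That argument does not keep
track of $L$, whose existence is a quadratic condition. Cohomology classes that
vanish on all cyclic subgroups were used by Dvornicich--Zannier \cite{DZ} to
study local--global divisibility. Our theorem over number fields is a geometric
counterpart of the Grunwald--Wang theorem of Creutz \cite{Cr}.

The theorems are stated in \S 2. Coverings of prime degree are the subject of
\S 3, and the obstruction is constructed in \S 4. The proofs are completed in
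\S 5.

We work over a field $k$ of characteristic zero, and all fields are extensions
of $k$. Cohomology is \'etale, and $o$ denotes the origin of an elliptic curve.

\section{Rational Families and Moduli Spaces}

\subsection{Coverings and line bundles}

\begin{say}\label{basic}
Let $E$ be an elliptic curve over a $k$-scheme $U$. The group $H^1(U,E[n])$
classifies the \emph{$n$-coverings} of $E$. These are the pairs $(C,\lambda)$
of an $E$-torsor $C$ and a section $\lambda$ of $\Pic^n_{C/U}$. The zero class
is $(E,[n\,o])$. The obstruction
\[
\ob: H^1(U,E[n])\longrightarrow \Br(U)
\]
sends $(C,\lambda)$ to the class of the Severi--Brauer scheme $|\lambda|$. It
vanishes exactly when $\lambda$ comes from a line bundle. We refer to
\cite[\S\S1--2]{CFOSS} for these facts. Over a field,
\begin{equation}\label{quad}
\ob(-\xi)=\ob(\xi),\qquad
\ob(\xi+\eta)=\ob(\xi)+\ob(\eta)\pm\xi\cup\eta .
\end{equation}
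Here the cup product is formed with the Weil pairing, and the sign is fixed
\cite{Za,ON}. The same identities hold over a regular base, whose Brauer group
injects into that of its generic points.

The \emph{period} of a torsor $C$ over a field $F$ is its order in $H^1(F,E)$.
Its \emph{index} divides $n$ if $C$ carries a line bundle of degree $n$. The
period divides the index.
\end{say}

\begin{defi}
Let $W\subset\A^2_k$ be the locus $4a_4^3+27a_6^2\ne0$, and let $\cE\to W$ be
the curve $y^2=x^3+a_4x+a_6$. A rational family is an $\cE$-torsor over an open
subset $U\subset W\times\A^m$. Given a field $F$ and $w\in W(F)$, the family
contains an $\cE_w$-torsor $C$ if $C$ is its fiber at some point
$(w,t)\in U(F)$.
\end{defi}

\subsection{The moduli spaces}

\begin{say}\label{spaces}
We consider three kinds of smooth, geometrically integral, quasi-projective
varieties.

For an elliptic curve $E$ over a field $K$ and $n\geq2$, let $\Theta$ be the
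theta group of $\cO(n\,o)$. It is a central extension of $E[n]$ by $\Gm$ with
commutator subgroup $\mu_n$, and it acts faithfully on $H^0(E,\cO(n\,o))$. The
quotient
\[
H_n(E)=\GL_n/\Theta
\]
parametrizes $E$-torsors $C$ together with a line bundle $L$ of degree $n$ and
a basis of $H^0(C,L)$.

For $n\geq3$, let $H_n$ be the Hilbert scheme of smooth nondegenerate genus one
curves of degree $n$ in $\PP^{n-1}$.

For $n\geq 3$ and $r\geq1$, let $M(n,r)$ be the moduli space of those degree
$n$ maps from smooth genus one curves to $\PP^r$ that have no automorphisms. It
is birational to the Hurwitz variety for $r=1$ and to the Severi variety for
$r=2$. Let $M(n,0)\subset M_{1,n}/S_n$ be the corresponding space of genus one
curves with a reduced divisor of degree $n$.
\end{say}

\begin{say}\label{ch0}
Let $Y$ be a smooth geometrically integral variety over $K$ with a point
$y_0\in Y(K)$, and let $X$ be a smooth projective compactification. We call $Y$
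\emph{$\CH_0$-trivial} if $\deg:\CH_0(X_F)\to\ZZ$ is an isomorphism for every
field $F\supset K$. This does not depend on $X$. By \cite[Lemma 1.3]{ACP}, it
holds if and only if the generic point is rationally equivalent to $y_0$ on
$X_{K(Y)}$. It is also equivalent to an integral decomposition of the diagonal
of $X$.
\end{say}

\subsection{The main results}

\begin{theo}\label{thm1}
For an integer $n\geq2$, the following are equivalent.
\begin{enumerate}
\item[(a)] The integer $n$ is squarefree.
\item[(b)] Some rational family contains all torsors of period dividing $n$,
over all fields.
\item[(c)] Some rational family contains all torsors of index dividing $n$,
over all fields.
\item[(d)] For every local $k$-algebra $R$ with residue field $\kappa$ and
every elliptic curve $E$ over $R$, each element of $H^1(\kappa,E)[n]$ lifts to
$H^1(R,E)$.
\item[(e)] The variety $H_n(E)$ is $\CH_0$-trivial for every elliptic curve $E$
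over every field.
\end{enumerate}
When they hold, the family in \textup{(b)} can be chosen with
$m=\sum_{p\mid n}(p^2-1)$, and to be an $n$-covering that specializes to every
$n$-covering.
\end{theo}

The role of the Jacobian in (b) and (c) cannot be dropped. Pairs of quadrics
give free parameters for $n=4$, but $a_4$ and $a_6$ are not among them.

\begin{theo}\label{thm2}
Let $n\geq3$ be squarefree, or four times an odd squarefree number. Then $H_n$
and the varieties $M(n,r)$, $r\geq0$, are $\CH_0$-trivial over $k$.
\end{theo}

By \cite[Theorem 2.11]{Me}, the unramified cohomology of these varieties is
therefore trivial in every degree and over every field.

The failure of (b) that we exhibit occurs over a function field. The torsors
over a fixed number field behave better.

\begin{theo}\label{thm3}
Let $k$ be a number field, $E$ an elliptic curve over $k$, and $n$ an odd
integer. Suppose that for each prime $p\mid n$, some element of
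$\Gal(\bar k/k)$ acts on $E[p]$ as $-1$. Then there is an $E$-torsor over an
open subset $U\subset\A^m_k$ whose fibers over $U(k)$ include every $E$-torsor
over $k$ of period dividing $n$.
\end{theo}

\section{Coverings of Prime Degree}

Throughout this section $p$ is a prime.

\subsection{The norm equation}

\begin{say}\label{tri}
We call an elliptic curve $E$ over $F$ \emph{$p$-triangular} if $F$ contains a
primitive $p$-th root of unity and $E(F)$ contains a point $P$ of order $p$.
Every $E$ becomes $p$-triangular over an extension of degree prime to $p$.
Indeed, $[F(\mu_p):F]$ divides $p-1$, and some Galois orbit on the $p^2-1$
points of order $p$ has size prime to $p$.
\end{say}

\begin{say}\label{notation}
Suppose $E$ is $p$-triangular. We identify $\mu_p$ with $\ZZ/p$, write $(a)$
for the Kummer class of a unit $a$, and write $(a,b)=(a)\cup(b)$ for the symbol
in the Brauer group. Over a field, $(a,b)=0$ if and only if $b$ is a norm from
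$F[u]/(u^p-a)$. The same holds with $a$ and $b$ exchanged.

The point $P$ and the Weil pairing with $P$ give an exact sequence
\begin{equation}\label{seq}
0\longrightarrow\ZZ/p\overset{i}\longrightarrow E[p]
\overset{\pi}\longrightarrow\ZZ/p\longrightarrow0 .
\end{equation}
The $\ZZ/p$-torsor $\pi^{-1}(1)$ is $\Spec F_q$, where $F_q=F[u]/(u^p-q)$ for
some $q\in F^\times$. The connecting maps of \eqref{seq} are, up to sign, cup
product with $(q)$.
\end{say}

\begin{lemm}\label{norm}
If $E$ is $p$-triangular and $\xi\in H^1(F,E[p])$, then
$\pi\xi=(\Nm_{F_q/F}x)$ for some $x\in F_q^\times$.
\end{lemm}

\begin{proof}
Write $\pi\xi=(a)$. The connecting map kills $\pi\xi$, so $(a,q)=0$.
\end{proof}

\subsection{Free parameters for $p$-coverings}

\begin{say}
For an elliptic curve $E$ over $U$, let $\Sigma_p\to U$ be the scheme of
injective homomorphisms $\mu_p\to E[p]$. It is finite \'etale of degree
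$p^2-1$. The Kummer map, the tautological homomorphism and corestriction give
\[
\Phi:\cO(\Sigma_p)^\times\longrightarrow H^1(\Sigma_p,\mu_p)
\longrightarrow H^1(\Sigma_p,E[p])\longrightarrow H^1(U,E[p]).
\]
This homomorphism commutes with base change. For a finite extension of base
fields, it takes norms to corestrictions.
\end{say}

\begin{prop}\label{onto}
Over any field $F$, the homomorphism $\Phi$ is surjective.
\end{prop}

\begin{proof}
Corestriction from an extension of degree prime to $p$ maps onto $H^1(F,E[p])$.
By \ref{tri} we may therefore assume that $E$ is $p$-triangular. Then
$\Sigma_p=E[p]\setminus\{o\}$, and it contains $\Spec F_q$ and $\{P\}$ as open
and closed subschemes.

Given $\xi$, take $x$ as in Lemma \ref{norm}, and let $f$ be $x$ on $\Spec F_q$
and $1$ elsewhere. Over $\Spec F_q$ the tautological homomorphism is a section
of $\pi$. Thus $\pi\Phi(f)=(\Nm x)=\pi\xi$, and $\xi-\Phi(f)=i(b)$ for some
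$b\in F^\times$. Finally, $i(b)$ is the image under $\Phi$ of the function that
is $b$ at $P$ and $1$ elsewhere.
\end{proof}

\subsection{Keeping the line bundle}

\begin{defi}
Two pairs $(C_0,L_0)$ and $(C_1,L_1)$ over $F$ are joined if they are the
fibers at $0$ and $1$ of a family of smooth genus one curves with a line bundle
over an open subset of $\A^1_F$. They are joined over $E$ if, in addition, the
family is an $E$-torsor and the two identifications respect the action of $E$.
\end{defi}

\begin{prop}\label{join}
Let $E$ be $p$-triangular over $F$. Then every $E$-torsor with a line bundle of
degree $p$ is joined over $E$ to $(E,\cO(p\,o))$.
\end{prop}

\begin{proof}
Let $\xi\in H^1(F,E[p])$ be the class of the given pair, so that $\ob(\xi)=0$.
We need a class $\eta$ over a neighborhood of $\{0,1\}$ in $\A^1_F$ such that
\[
\ob(\eta)=0,\qquad \eta(0)=\xi,\qquad \eta(1)=0 .
\]

First let $p=2$. The group $E[2]$ acts faithfully on the line $|2o|$, with
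quotient $\PP^1$. Away from its branch points the quotient map is an
$E[2]$-torsor $\eta$. The twist of $|2o|$ by $\eta$ has a tautological section,
so $\ob(\eta)=0$. Because $\ob(\xi)=0$, the twist of $|2o|$ by $\xi$ has
infinitely many $F$-points. At their images outside the branch locus, $\eta$
takes the value $\xi$. The same applies to the zero class. A suitable
coordinate on $\PP^1$ now gives what we need.

Now let $p$ be odd. The Weil pairing vanishes on the image of $i$. By
\eqref{quad}, the map $\ob\circ\, i$ is then both additive and even, so it is
zero. Hence, over any regular $F$-algebra,
\begin{equation}\label{shift}
\ob\bigl(\eta+i(b)\bigr)=\ob(\eta)\pm\pi\eta\cup(b).
\end{equation}

Let $R$ be the semilocal ring of $\A^1_F=\Spec F[t]$ at $0$ and $1$. Take $x$
as in Lemma \ref{norm}, and set
\[
a=\Nm\bigl((1-t)x+t\bigr)\in R^\times,\qquad R'=R[u]/(u^p-a).
\]
The class $(a)$ specializes to $\pi\xi$ at $0$ and to zero at $1$. Since $a$ is
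a norm from $R\otimes_F F_q$, the symbol $(a,q)$ vanishes in
$H^2(R,\ZZ/p)=\Br(R)[p]$. So $(a)=\pi\eta$ for some $\eta\in H^1(R,E[p])$.

We first correct the obstruction. Over $R'$ the class $\eta$ lies in the image
of $i$, so $\ob(\eta)$ is split by $R'$. The extension $R'/R$ is cyclic and
$\Pic R'=0$. Therefore $\ob(\eta)=(a,b)$ for some $b\in R^\times$. By
\eqref{shift}, after adding $i(b^{\pm1})$ to $\eta$ we have $\ob(\eta)=0$.

It remains to correct the two end values. There are $b_0,b_1\in F^\times$ with
\[
\xi=\eta(0)+i(b_0),\qquad 0=\eta(1)+i(b_1).
\]
The classes $\xi$, $0$, $\eta(0)$ and $\eta(1)$ are all unobstructed. So
\eqref{shift} gives $(a(j),b_j)=0$ for $j=0,1$, and $b_j$ is the norm of a unit
$y_j$ of $R'/(t-j)$. Choose $y\in R'$ that reduces to $y_0$ and $y_1$. It is a
unit, because each maximal ideal of $R'$ contains $t$ or $t-1$. Since
$(a,\Nm_{R'/R}y)=0$, the class $\eta+i(\Nm_{R'/R}y)$ is unobstructed, and its
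end values are $\xi$ and $0$. The corresponding torsor and line bundle over $R$
spread out to a neighborhood of $\{0,1\}$.
\end{proof}

\section{The Obstruction in Non-Squarefree Degree}

\subsection{Terminology}

\begin{say}\label{flasque}
For a linear algebraic group $G$ over $K$, we write $\widehat G$ for the Galois
module of its characters over $\bar K$. A torus $Q$ is \emph{quasi-trivial} if
$\widehat Q$ has a basis permuted by the Galois group. Such a torus is open in
an affine space. A torus $S$ is \emph{flasque} if
$\widehat H^{-1}(Z,\widehat S)=0$ for every subgroup $Z$ of its splitting
group. We use three results of Colliot-Th\'el\`ene and Sansuc.
\begin{enumerate}
\item[(F1)] Every finite commutative group scheme $A$ over $K$ has a
\emph{flasque resolution} $1\to A\to S\to Q\to1$, with $S$ flasque and $Q$
quasi-trivial. Both tori can be chosen split by the splitting field of
$\widehat A$ \cite[Lemma 0.6, Proposition 1.3]{CS2}.
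\item[(F2)] Let $S$ be flasque. An $S$-torsor over a dense open subset of a
smooth variety extends to the whole variety. An $S$-torsor over an open subset
of $\A^m_K$ comes from $K$ \cite[Theorem 2.2, Corollary 2.6]{CS2}.
\item[(F3)] For a torsor under a torus $S$ over a smooth projective variety
$X$, evaluation at points induces homomorphisms $\CH_0(X_F)\to H^1(F,S)$
\cite[Proposition 12]{CS1}.
\end{enumerate}
We call a class in Galois cohomology \emph{cyclically trivial} if it restricts
to zero on every procyclic subgroup. For a $1$-cocycle $c$ with values in $M$,
this means that $c(\gamma)\in(\gamma-1)M$ for all $\gamma$.
\end{say}

\begin{lemm}\label{factor}
Let $G\subset\GL_n$ be a closed subgroup over $K$, and let $\phi:G\to S$ be a
homomorphism to a torus. Suppose that the generic fiber of the induced
$S$-torsor on $\GL_n/G$ comes from $H^1(K,S)$. Then
$\widehat\phi:\widehat S\to\widehat G$ factors through a permutation lattice.
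\end{lemm}

\begin{proof}
The torsor is trivial at each point of the image of $\GL_n(K)$, and these
points are dense. So its generic fiber, being constant, is trivial. This gives
a rational map $u:\GL_n\dashrightarrow S$ over $K$ with $u(xg)=u(x)\phi(g)$ for
$g\in G$.

Let $\Pi$ be the group of $G$-invariant divisors on the affine space of
$n\times n$ matrices over $\bar K$. The sums over finite $G$-orbits of prime
divisors form a basis of $\Pi$, which the Galois group permutes. Each element
of $\Pi$ is the divisor of a rational function that is unique up to a scalar.
Hence $G$ acts on that function through a character, and we obtain a
Galois-equivariant map $\Pi\to\widehat G$. Its composite with
\[
\widehat S\longrightarrow\Pi,\qquad
\chi\longmapsto\operatorname{div}(\chi\circ u),
\]
is $\widehat\phi$. The image of $\widehat S$ involves only finitely many Galois
orbits of basis elements, and these span the required lattice.
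\end{proof}

\subsection{A cyclically trivial class}

\begin{say}\label{setup}
For the rest of this section, $p^e$ is the exact power of a prime $p$ dividing
$n$, and $e\geq2$. There is a plane $\fh\subset\mathfrak{sl}_2(\FF_p)$ whose
nonzero elements are all invertible. For odd $p$ and a non-square $\epsilon$,
take the matrices
$\left(\begin{smallmatrix}x&y\\-\epsilon y&-x\end{smallmatrix}\right)$. For
$p=2$, take the span of
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Since $2e-2\geq e$,
the set $1+p^{e-1}\fh$ is a subgroup of $\SL_2(\ZZ/p^e)$ isomorphic to $\fh$.

The Galois group of $\bar k(W)$ acts on $\cE[p^e]$ through all of
$\SL_2(\ZZ/p^e)$. We let $K$ be the finite extension of $\bar k(W)$ that
corresponds to $1+p^{e-1}\fh$, and put $E=\cE_K$ and $\Gamma=\Gal(\bar K/K)$.
Thus $\gamma\in\Gamma$ acts on $E[p^e]$ as $1+p^{e-1}h_\gamma$, where
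$\gamma\mapsto h_\gamma$ is a homomorphism onto $\fh$. In particular $\Gamma$
acts trivially on $E[p]$. It also fixes all roots of unity.
\end{say}

\begin{lemm}\label{class}
There is a cyclically trivial class $c\in H^1(K,E[n])$ whose image in
$H^1(K,E[N])$ is nonzero for every multiple $N$ of $n$.
\end{lemm}

\begin{proof}
The space $\Hom(\fh,E[p])$ has dimension four, while the maps $h\mapsto hw$
with $w\in E[p]$ form a plane in it. Choose $\lambda$ outside this plane, and
set $c(\gamma)=\lambda(h_\gamma)$.

If $h_\gamma=0$, then $c(\gamma)=0$. Otherwise $h_\gamma$ is invertible, and
$(\gamma-1)E[p^e]=E[p]$. So $c$ is cyclically trivial.

Suppose that $c(\gamma)=(\gamma-1)v$ for all $\gamma$, with $v\in E[N]$. We may
replace $v$ by its $p$-primary part. If $h_\gamma\ne0$, then $\gamma-1$ acts on
$E[p^\infty]$ as $p^{e-1}$ times an automorphism. Since $c(\gamma)\in E[p]$,
the point $w=p^{e-1}v$ lies in $E[p]$. But then $\lambda(h)=hw$ for all $h$,
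contrary to our choice.
\end{proof}

\subsection{The generic curve}

\begin{say}
Let $F$ be the function field of $H_n(E)$ over $K$. Let $(C,L)$ be the generic
pair, and let $\xi\in H^1(F,E[n])$ be its class.
\end{say}

\begin{prop}\label{nonconst}
Let $N$ be a multiple of $n$, and let $1\to E[N]\to S\to Q\to1$ be a flasque
resolution. Then the image of $\xi$ in $H^1(F,S)$ does not come from
$H^1(K,S)$.
\end{prop}

\begin{proof}
Suppose it does. Apply Lemma \ref{factor} to $\Theta\to E[n]\to S$. A character
of $\Theta$ is trivial on the commutator subgroup $\mu_n$, so its weight on
$\Gm$ is divisible by $n$. Hence
$\widehat\Theta=\widehat{E[n]}\oplus\ZZ\cdot\det$ as a Galois module.
Projecting to the first summand, we find that $\widehat S\to\widehat{E[n]}$
factors through a permutation lattice. Dually, the inclusion of $E[n]$ in $S$
factors as
\[
E[n]\longrightarrow T_{\rm tors}\longrightarrow S_{\rm tors}
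\]
for a quasi-trivial torus $T$.

As $K$ contains all roots of unity, Shapiro's lemma gives
\[
H^1(K,T_{\rm tors})=\bigoplus_j\Hom(\Gamma_j,\QQ/\ZZ)
\]
for certain open subgroups $\Gamma_j\subset\Gamma$. This group has no nonzero
cyclically trivial element. So the class $c$ of Lemma \ref{class} dies in
$H^1(K,T_{\rm tors})$, and therefore in $H^1(K,S_{\rm tors})$.

On the other hand, we have an exact sequence
\[
(Q_{\rm tors})^\Gamma\longrightarrow H^1(K,E[N])
\longrightarrow H^1(K,S_{\rm tors}).
\]
The first group is a sum of copies of $\QQ/\ZZ$, hence divisible, and the
second is killed by $N$. So the second arrow is injective, and $c$ dies in
$H^1(K,E[N])$. This contradicts Lemma \ref{class}.
\end{proof}

\begin{theo}\label{nofamily}
No $E$-torsor over an open subset $U\subset\A^m_K$ has $C$ as its fiber at a
point of $U(F)$. Moreover, $H_n(E)$ is not $\CH_0$-trivial.
\end{theo}

\begin{proof}
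Suppose $C$ is the fiber of a torsor at $t\in U(F)$. Rational maps from smooth
varieties to $E$ are morphisms, so $H^1(U,E)$ injects into the torsion group
$H^1(K(U),E)$. The torsor therefore comes from some $\eta\in H^1(U,E[N])$,
where $N$ is a multiple of $n$.

In $H^1(F,E[N])$, the difference $\eta(t)-\xi$ is the Kummer image of a point
of $E(F)$. Since $H_n(E)$ is unirational, $E(F)=E(K)$, so this difference comes
from $K$. By (F2), the image of $\eta$ in $H^1(U,S)$ also comes from $K$. Hence
so does the image of $\xi$ in $H^1(F,S)$, which contradicts Proposition
\ref{nonconst}.

For the second statement take $N=n$. By (F2), the induced $S$-torsor on
$H_n(E)$ extends to a smooth projective compactification. It is trivial at the
base point and nontrivial at the generic point. By (F3), these two points are
not rationally equivalent over $F$.
\end{proof}

\section{Proofs of the Main Theorems}

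\subsection{Two reductions}

\begin{lemm}\label{root}
Let $(C,L)$ be a pair of degree $n=ds$ over $F$, where $d\geq1$ is a power of a
prime $p$ and $p\nmid s$. Over some extension of degree prime to $p$, we have
$L\cong M^{\otimes s}$ for a line bundle $M$ of degree $d$.
\end{lemm}

\begin{proof}
The classes $\mu\in\Pic^d_C$ with $s\mu=[L]$ form a finite \'etale scheme of
degree $s^2$. It has a point $\mu$ over a field $F'$ of degree prime to $p$.
The obstruction $\Pic_C(F')\to\Br(F')$ is a homomorphism that kills $[L]$, so
its value on $\mu$ is killed by $s$. That value is also killed by $d$, since it
is the class of a Severi--Brauer variety of dimension $d-1$. Hence it vanishes.
\end{proof}

\begin{lemm}\label{move}
Let $Y$ be one of the varieties in \textup{\ref{spaces}}, with smooth
projective compactification $X$. Every pair of degree $n$ over $F$ underlies a
point of $Y(F)$. If the pairs underlying $y_0,y_1\in Y(F)$ are joined, then
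$[y_0]=[y_1]$ in $\CH_0(X_F)$. When $Y=H_n(E)$, the pairs are understood to be
$E$-torsors joined over $E$.
\end{lemm}

\begin{proof}
A point of $Y$ above $(C,L)$ is given by a tuple of sections of $L$ that
satisfies an open condition. For $H_n(E)$ and $H_n$, the tuple must be a basis.
For $M(n,r)$, it consists of $r+1$ sections, has no automorphisms, and has no
base point (for $r\geq 1$) or a reduced zero scheme (for $r=0$). As $L$ is very
ample for $n\geq3$, the finite group of automorphisms of $(C,[L])$ acts
faithfully on $|L|$. So a general tuple satisfies the condition. Since $F$ is
infinite, the first claim follows.

In a family over an open subset $U\subset\A^1_F$, the direct image of the line
bundle is locally free and commutes with base change. The tuples that define
$y_0$ and $y_1$ therefore extend to a single tuple over $U$. It satisfies the
open condition near $0$ and $1$, and so defines a morphism $\PP^1_F\to X_F$
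that sends $0$ to $y_0$ and $1$ to $y_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}
Assume (a). For each $p\mid n$, form $\Sigma_p\to W$ for the curve $\cE$. The
direct image of $\cO_{\Sigma_p}$ is a vector bundle of rank $p^2-1$. It extends
to a reflexive, hence locally free, sheaf on $\A^2$, so it is free. We may thus
identify the total space of the sum of these bundles with $W\times\A^m$, where
$m=\sum_{p\mid n}(p^2-1)$. Let $U$ be the open subset over which all the
tautological functions $f_p$ are units. By Proposition \ref{onto}, the class
\[
\sum_{p\mid n}\Phi(f_p)\in\bigoplus_{p\mid n}H^1(U,\cE[p])=H^1(U,\cE[n])
\]
specializes to every $n$-covering over every field. Each torsor of period
dividing $n$ underlies an $n$-covering. This proves (b) and the last sentence
of the theorem.

Clearly (b) implies (c). It also implies (d). Indeed, $E=\cE_w$ for some
$w\in W(R)$, and the given torsor is the fiber at a point
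$(\bar w,\bar t)\in U(\kappa)$. Any lift $t\in R^m$ of $\bar t$ gives a point
$(w,t)\in U(R)$, because $R$ is local and $U$ is open.

Next we deduce (e) from (a). Let $y_0$ be the base point of $H_n(E)$, and let
$y$ be its generic point, with field $F$ and underlying pair $(C,L)$. Fix any
prime $p$, and write $n=ds$ with $d\in\{1,p\}$ and $p\nmid s$. By Lemma
\ref{root} and \ref{tri}, there is an extension $F'/F$ of degree prime to $p$
over which $L=M^{\otimes s}$ and $E$ is $p$-triangular. If $d=1$, then
$(C,M)\cong(E,\cO(o))$. If $d=p$, then $(C,M)$ is joined over $E$ to
$(E,\cO(p\,o))$ by Proposition \ref{join}. Taking $s$-th powers, we see in both
cases that $(C,L)$ is joined over $E$ to $(E,\cO(n\,o))$. By Lemma \ref{move},
the class $[y]-[y_0]$ vanishes over $F'$, so it is killed by $[F':F]$. As $p$
was arbitrary, the class is zero. Now (e) follows from \ref{ch0}.

Finally, suppose that $n$ is not squarefree, and take $K$, $E$, $F$ and $C$ as
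in \S4. Theorem \ref{nofamily} shows that (e) fails. It also shows that (c)
fails, since we can restrict a rational family to the fiber over the point of
$W(K)$ that defines $E$. For (d), embed an affine open subset of $H_n(E)$ in
some $\A^m_K$, and let $R$ be the local ring of $\A^m_K$ at the generic point
of this subvariety. The residue field of $R$ is $F$. A lift of $C$ to
$H^1(R,E)$ would spread out to an open subset of $\A^m_K$, which Theorem
\ref{nofamily} forbids.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{proof}
Let $Y$ be $H_n$ or $M(n,r)$. Fix an elliptic curve $E_0$ over $k$ and a point
$y_0\in Y(k)$ above $(E_0,\cO(n\,o))$. Let $y$ be the generic point of $Y$,
with field $F$, pair $(C,L)$ and Jacobian $E$.

Fix a prime $p$. We claim that $(C,L)$ is joined to $(E,\cO(n\,o))$ over an
extension $F'/F$ of degree prime to $p$. If $p^2\nmid n$, the argument given
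for (e) proves this. Otherwise $p=2$ and $n=4s$ with $s$ odd. By Lemma
\ref{root} we may then assume $L=M^{\otimes s}$ with $\deg M=4$. Both $(C,M)$
and $(E,\cO(4o))$ are intersections of two quadrics in $\PP^3_{F'}$. The line
through these two pairs of quadrics joins them, and the claim follows on taking
$s$-th powers.

In the same way, the line through Weierstrass equations for $E$ and $E_0$ joins
$(E,\cO(n\,o))$ to $(E_0,\cO(n\,o))$. By Lemma \ref{move}, the class
$[y]-[y_0]$ is killed by $[F':F]$. Since this holds for every $p$, the class is
zero, and \ref{ch0} gives the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

We begin with the local statement.

\begin{lemm}\label{local}
Let $v$ be a finite place of the number field $k$, and let $\Lambda=T_pE$. Then
every cyclically trivial class in $H^1(k_v,\Lambda)$ is zero.
\end{lemm}

\begin{proof}
A cocycle $c$ in such a class defines an affine action
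$x\mapsto\gamma x+c(\gamma)$ on $\Lambda$, in which every element has a fixed
point. A nonzero translation has none, so the action factors through the Galois
image $G_v\subset\GL(\Lambda)$. We must find a common fixed point. The
descriptions of $G_v$ used below are in \cite[Chapter IV, Appendix]{Se}.

Suppose $E$ has potentially good reduction. Then $G_v$ has a central element
without the eigenvalue $1$. For $v\nmid p$, a suitable power of Frobenius will
do. For $v\mid p$, the Lie algebra of $G_v$ is $\mathfrak{gl}_2$, a Borel
subalgebra or a Cartan subalgebra, so $G_v$ contains a nontrivial scalar. The
unique fixed point of this central element is fixed by all of $G_v$.

Suppose $E$ has potentially multiplicative reduction. In some basis $e_1,e_2$
of $\Lambda$, an open subgroup $G'$ of $G_v$ is open in the group of matrices
$\left(\begin{smallmatrix}x&y\\0&1\end{smallmatrix}\right)$. Let
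$V=\Lambda\otimes\QQ_p$, and let $Z\subset G'$ be the subgroup $x=1$. The
quotient $G'/Z$ acts on $H^0(Z,V)$ through $x$ and on $H^1(Z,V)$ through
$x^{-1}$. Hence $H^1(G',V)=0$, and so $H^1(G_v,V)=0$. The affine action thus
has a common fixed point $w\in V$. A nontrivial element of $Z$ has a fixed
point in $\Lambda$, so $w\in\Lambda+\QQ_pe_1$. A nontrivial diagonal element of
$G'$ shows in the same way that $w\in\Lambda+\QQ_pe_2$. Therefore
$w\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Families for different primes can be added, so we may assume $n=p^a$. For
$b\geq a$, let $G_b=\Gal(k(E[p^b])/k)$. Choose a flasque resolution
\[
1\longrightarrow E[p^b]\longrightarrow S_b\longrightarrow Q_b\longrightarrow1
\]
whose character groups are $G_b$-modules. Here the Weil pairing identifies
$\widehat{E[p^b]}$ with $E[p^b]$. The map $S_b\to Q_b$ is an $E[p^b]$-torsor
over an open subset of affine space. Its fibers over $Q_b(k)$ are exactly the
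classes that die in $H^1(k,S_b)$. It therefore suffices to show that
\[
\rho_b:H^1(k,E[p^a])\longrightarrow H^1(k,S_b)
\]
is zero for large $b$.

We first treat the corresponding map over each completion $k_v$. At the
infinite places its source is zero, since $p$ is odd. At a finite place, by
local duality \cite[I.2]{Mi}, it is dual to the composite
\[
H^1(k_v,\widehat S_b)\longrightarrow H^1(k_v,E[p^b])
\xrightarrow{\ p^{b-a}\ }H^1(k_v,E[p^a]).
\]
Let $D_{b,v}\subset H^1(k_v,E[p^b])$ be the finite group of cyclically trivial
classes. As $S_b$ is flasque and the cohomology of cyclic groups is periodic,
the first arrow lands in $D_{b,v}$. If the Galois group of $k_v$ acts on
$E[p^a]$ through a cyclic group, then $D_{a,v}=0$. This covers all but finitely
many $v$. For each remaining $v$, Lemma \ref{local} gives
$\varprojlim_bD_{b,v}=0$, so $D_{b,v}\to D_{a,v}$ is zero for large $b$.

Thus, for large $b$, the image of $\rho_b$ is a $p$-group of classes that are
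trivial at every place. By Tate's theorem \cite[Theorem 6.10]{PR}, the group of
everywhere trivial classes in $H^1(k,S_b)$ is dual to the group of classes in
$H^2(G_b,\widehat S_b)$ that vanish on all decomposition groups. By
Chebotarev's theorem, the latter classes are cyclically trivial.

It remains to see that $H^2(G_b,\widehat S_b\otimes\ZZ_{(p)})$ has no nonzero
cyclically trivial class. An element that acts as $-1$ on $E[p]$ has a power
that acts as $-1$ on $E[p^b]$. So $G_b$ contains the central element $-1$,
which splits $\widehat S_b\otimes\ZZ_{(p)}$ into two eigenspaces. The odd
eigenspace has no cohomology. Since $-1$ has no invariants in $E[p^b]$, the
even eigenspace is a direct summand of $\widehat Q_b\otimes\ZZ_{(p)}$. By
Shapiro's lemma, $H^2(G_b,\widehat Q_b)$ is a sum of character groups of
subgroups of $G_b$, and it has no nonzero cyclically trivial element. Hence
$\rho_b=0$.
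\end{proof}

\subsection{Remarks on abelian surfaces}

The lifting property (d) is special to dimension one. For abelian surfaces it
fails for every prime period $p$.

To see this, choose a plane $\fh$ of symmetric $2\times2$ matrices over $\FF_p$
whose nonzero elements are invertible, for instance the trace forms of
$\FF_{p^2}$. Let $A$ be the Jacobian of $y^2=f(x)$, where $f$ is a sextic with
indeterminate coefficients over $\bar k$. Pass to the finite extension $K$ over
which the Galois image in $\operatorname{Sp}_4(\ZZ_p)$ is the preimage of the
group of matrices $\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$,
$h\in\fh$. As in Lemma \ref{class}, some linear map from $\fh$ to the fixed
plane of $A[p]$ defines a nonzero cyclically trivial class. This class survives
in every $A[N]$ with $p\mid N$, because the $p$-primary points fixed by the
congruence subgroup of level $p$ lie in $A[p]$. The proofs of Proposition
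\ref{nonconst} and Theorem \ref{nofamily} now apply with $\Theta$ replaced by
$A[p]$, embedded in a general linear group. They show that the generic
$p$-covering of $A$ lies in no family of $A$-torsors over an open subset of
$\A^m_K$, and the failure of lifting follows as before.

\end{document}
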